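\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Edges in the $L_p$ Minkowski problem]{Edges and unbounded families of solutions in the $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex bodies $E\ni0$ in $\R^n$ whose $L_p$ surface area measure, $p<1$, has a density $f$ lying between two positive constants. The case $p=0$ is the logarithmic Minkowski problem. We settle two questions about such bodies: whether $\partial E$ must be $C^1$, and whether, for $0\le p<1$, the bounds on $f$ control the diameter of $E$. For $n\ge3$, each answer is yes if and only if $n+p\le4$.

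The first part treats $n+p>4$. For every $f$ in a nonempty open subset of $C(\Sn)$, and so for some real analytic $f$, we construct uncountably many solutions with an edge. Their diameters are unbounded.

The second part shows that if $0\in\partial E$, then the normal cone at $0$ has dimension less than $(n+p)/2$, which is optimal. It also proves the diameter bound for $C^1$ solutions in every dimension $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\part{Solutions with edges}

\section{Introduction}

Minkowski's theorem says that a finite Borel measure on $\Sn$ is the surface area measure $S_E$ of a convex body $E$ exactly when it is centered and is not supported on a great subsphere (see \cite{Sc}). If the measure has a density between two positive constants, then these constants control the diameter of $E$, and $\partial E$ is $C^1$ by work of Caffarelli \cite{C1}. The $L_p$ Minkowski problem of Lutwak \cite{L} weights $S_E$ by a power of the support function $h_E$. For $p<1$ one looks for a convex body $E$ containing the origin such that
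\begin{equation}\label{eq}
h_E^{1-p}\,dS_E=f\,d\Hn\quad\text{on }\Sn .
\end{equation}
For $p=0$ the left side is $n$ times the cone volume measure, and \eqref{eq} is the logarithmic Minkowski problem \cite{BLYZ}. We consider densities with
\begin{equation}\label{bd}
\lambda^{-1}\le f\le\lambda .
\end{equation}
Solutions then exist for $-n<p<1$ \cite{CW,CLZ,BBCY}; see \cite{HYZ} for a survey. The origin may lie on $\partial E$, and \eqref{eq} does not see the part of $\partial E$ contained in supporting hyperplanes through the origin. This makes two basic questions difficult.

The first is whether $\partial E$ is $C^1$. Bianchi, B\"or\"oczky and Colesanti \cite{BBC} proved that it is when $n\le3$, when $p<4-n$, and when the unseen part has zero area. They also showed that the normal cone at the origin has dimension less than $(n+1)/2$. For smooth $f$ and $p\le3-n$, Choi, Kim and Lee \cite{CKL} obtained $C^{1,1}$ regularity. This leaves the range $n\ge4$, $4-n\le p<1$, which includes the logarithmic problem in every dimension $n\ge4$.

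The second is whether, for $0\le p<1$, the diameter of $E$ is bounded in terms of $n,p,\lambda$. Such an estimate is the main step in several proofs of uniqueness for nearly constant $f$. It holds for origin-symmetric bodies \cite{CHLL}. Without symmetry it was proved by Chen, Feng and Liu \cite{CFL} for $n=3$, $p=0$, and by B\"or\"oczky and Saroglou \cite{BS} for $n\le3$ and for $n=4$, $p=0$. To our knowledge the remaining cases of both questions were open. We show that both have the threshold $n+p=4$.

Our approach resembles the solution of a Minkowski problem for $\mathcal A$-harmonic Green's functions by Akman, Lewis, Saari and Vogel \cite[Section 11]{ALSV}, which builds on \cite{AGHLV}. Those authors minimize a functional over convex sets and must show that the minimizer does not collapse. They enlarge a collapsed set and compare the gain with the cost. An exponent depending on the dimension of the set decides the comparison, and a borderline dimension is handled by estimates on dyadic layers. We make a similar comparison for one face of a minimizer, in place of the whole body. Enlarging a face of codimension $k$ by an amount $\phi$ gains $\phi^k$ and costs $\phi^{n-k+p}$. So the face survives when $k<(n+p)/2$. In Part 2, an estimate on layers excludes all other values of $k$.

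\section{Notation and statement of results}

Let $n\ge2$. We write $\lan\cdot,\cdot\ran$ for the inner product, $B(x,r)$ for an open ball, $d(x,E)$ for the distance from $x$ to $E$, $\dH$ for Hausdorff distance, and $V$ for volume in $\R^n$. A \emph{convex body} is a compact convex set with nonempty interior. The support function of a compact convex set $E$ is $h_E(\xi)=\max_{x\in E}\lan x,\xi\ran$, $\xi\in\R^n$. For a convex body,
\begin{equation}\label{classical}
nV(E)=\int_{\Sn}h_E\,dS_E,\qquad \int_{\Sn}\theta\,dS_E(\theta)=0 .
\end{equation}

\begin{definition}
Let $p<1$. A convex body $E$ with $0\in E$ is a \emph{solution with density $f$} if \eqref{eq} holds as an identity of measures. Its \emph{normal cone at the origin} is $N(E)=\{\xi\in\R^n:h_E(\xi)=0\}$.
\end{definition}

Thus $N(E)=\{0\}$ if the origin is an interior point, and $\partial E$ is not differentiable at $0$ if $\dim N(E)\ge2$. If $E$ has density $f$ and $a>0$, then $aE$ has density $a^{n-p}f$.

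Given an integer $1\le k\le n-1$, put $m=n-k$ and write points of $\R^n$ as $x=(y,t,s)\in\R^m\times\R^{k-1}\times\R$. The variable $t$ is absent when $k=1$. For $a,\ep>0$ let
\[
D_a=\{(y,0,0):|y|\le a\},\qquad W_\ep=\{(y,t,s):|t|\le\ep s\}.
\]
When $k=2$, the cone $W_\ep$ is a wedge and $D_a$ is a disc in its edge.

\begin{mytheorem}\label{A}
Let $p<1$ and let $k$ be an integer with $1\le k<(n+p)/2$. There is a nonempty open set $\mathcal U\subset C(\Sn)$ of positive functions with the following property. For every $f\in\mathcal U$ and every $\ep\in(0,1]$ there is a solution $E_\ep$ with density $f$ such that
\begin{itemize}
\item[(a)] $D_a\subset E_\ep\subset W_\ep$ for some $a>0$, and $\dim N(E_\ep)=k$;
\item[(b)] $c^{-1}\le \ep^{(k-1)/(n-p)}\diam(E_\ep)\le c$, where $c=c(n,p,k)$;
\item[(c)] if $k\ge2$ and $0<\ep'<\ep$, then $E_\ep\not\subset W_{\ep'}$.
\end{itemize}
\end{mytheorem}

The value $k=2$ is allowed exactly when $n+p>4$. Since $\mathcal U$ is open, it contains restrictions of polynomials. So for $n\ge5$ a single positive real analytic function is the cone volume density of uncountably many bodies, each with an edge, and with arbitrarily large diameters. The functions in $\mathcal U$ are far from constant. For $0\le p<1$ this is to be expected, since \cite{BS} gives uniqueness for $f$ close to $1$ in a H\"older norm.

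Some related ideas should be credited. Maximizing over translations, as we do in Section \ref{s3}, goes back to Chou and Wang \cite{CW}. Mooney \cite{M} used an obstacle problem to construct Monge--Amp\`ere singularities along segments that end at point masses. The value $n+p=4$ corresponds to the critical power found by Daskalopoulos and Savin \cite{DS} for instantaneous smoothing in parabolic Monge--Amp\`ere equations.

\section{A minimum problem in a cone}\label{s3}

In Part 1 we fix $n,p,k$ as in Theorem \ref{A}. The hypothesis on $k$ reads
\begin{equation}\label{hyp}
m+p>k .
\end{equation}
The letter $c\ge1$ denotes constants that depend only on $n,p,k$ and may change from line to line. We write $\theta=(\eta,\tau,\sigma)\in\R^m\times\R^{k-1}\times\R$ for points of $\Sn$, and identify $z\in D_a$ with a vector in $\R^m$. Since $m+p-1>0$,
\begin{equation}\label{int}
\int_{\Sn}|\eta|^{p-1}d\Hn\le c,\qquad\int_{\{|\eta|<r\}}|\eta|^{p}\,d\Hn\le c\,r^{m+p}\quad(r>0).
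\end{equation}

Let $u_0,\dots,u_m\in\R^m$ be unit vectors at the vertices of a regular simplex. They span $\R^m$, and up to a factor their only linear relation is $\sum u_i=0$. Put
\[
\theta_i=\frac{(u_i,0,1)}{\sqrt2},\qquad T=\{x\in W_1:\lan y,u_i\ran+s\le1\text{ for }0\le i\le m\}.
\]
Then $T$ is a convex body, $h_T(\theta_i)=1/\sqrt2$, and $D_1\subset T\subset B(0,R)$ with $R=m+2$.

\begin{definition}
Let $\delta\in(0,1/8)$ be so small that the caps $\Delta_i=\Sn\cap B(\theta_i,\delta)$ are disjoint. We let $\mathcal U_\delta$ be the set of positive $f\in C(\Sn)$ such that
\[
f<\delta\ \text{ on }\ \Sn\setminus\bigcup_i\Delta_i,\qquad \Big|\int_{\Delta_i}f\,d\Hn-1\Big|<\delta\quad(0\le i\le m).
\]
\end{definition}

This set is nonempty and open. We shall take $\mathcal U=\mathcal U_\delta$ for a small $\delta$. From now on $f\in\mathcal U_\delta$ and $\ep\in(0,1]$. All limits as $\delta\to0$ will be uniform in $f$ and $\ep$.

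Let $A_\ep(y,t,s)=(y,\ep t,s)$. This map is symmetric, has norm one, fixes each $\theta_i$, and sends $W_1$ onto $W_\ep$. Let $\Phi(r)=r^p/p$ if $p\ne0$, and $\Phi(r)=\log r$ if $p=0$. Then $\Phi'(r)=r^{p-1}$, so $\Phi$ is increasing and strictly concave. Let $\mathcal L$ be the family of compact convex sets $L$ with $D_{1/8}\subset L\subset\bar B(0,3R)$. For $L\in\mathcal L$ define
\[
I(L)=\int_{\Sn}\Phi\big(h_L(A_\ep\theta)\big)f(\theta)\,d\Hn(\theta),\qquad I_0(L)=\sum_{i=0}^m\Phi(h_L(\theta_i)).
\]

\begin{lemma}\label{approx}
The functionals $I$ and $I_0$ are finite and continuous on $\mathcal L$, and $\sup_{\mathcal L}|I-I_0|\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For $L\in\mathcal L$ and $\theta\in\Sn$ we have $|\eta|/8\le h_L(A_\ep\theta)\le3R$. Hence $|\Phi(h_L(A_\ep\theta))|\le|\Phi(|\eta|/8)|+|\Phi(3R)|$, which is integrable by \eqref{int}. Continuity follows by dominated convergence. The complement of the caps contributes at most $c\delta$ to $|I(L)|$. On $\Delta_i$ we have $|h_L(A_\ep\theta)-h_L(\theta_i)|\le3R\delta$, and both values lie in $[1/16,3R]$. So the integral over $\Delta_i$ differs from $\Phi(h_L(\theta_i))$ by at most $c\delta$.
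\end{proof}

Put $b=(m+1)2^{-p/2}V(T)/n$ and
\[
J(L)=I(L)+\frac{b}{V(L)},\qquad J_0(L)=I_0(L)+\frac b{V(L)},
\]
with the value $+\infty$ if $V(L)=0$. The function
\begin{equation}\label{onedim}
H\mapsto(m+1)\Phi(H/\sqrt2)+\frac{b}{H^nV(T)}\qquad(H>0)
\end{equation}
has derivative $(m+1)2^{-p/2}H^{-n-1}(H^{n+p}-1)$. As $n+p>0$, its only minimum point is $H=1$, where its value is $J_0(T)$.

\begin{definition}
A compact convex set $K$ is \emph{admissible} if
\[
D_{1/4}\subset K\subset W_1\cap\bar B(0,2R)\qquad\text{and}\qquad I(K-z)\le I(K)\ \text{ for all }z\in D_{1/8}.
\]
\end{definition}

By Lemma \ref{approx} and Blaschke's selection theorem, the admissible sets form a compact family. The next lemma supplies competitors.

\begin{lemma}\label{center}
There is $\delta_1=\delta_1(n,p,k)\in(0,1)$ such that the following holds for $\delta\le\delta_1$. Let $K'$ be a compact convex set with
\begin{equation}\label{comp}
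D_{5/16}\subset K'\subset W_1,\qquad\dH(K',T)<\delta_1 .
\end{equation}
Then $z\mapsto I(K'-z)$ is strictly concave on $D_{3/16}$, its maximum point $z(K')$ lies in $D_{1/16}$, and $K'-z(K')$ is admissible.
\end{lemma}

\begin{proof}
For $z\in D_{3/16}$ we have $K'-z\in\mathcal L$ and
\[
h_{K'-z}(A_\ep\theta)=h_{K'}(A_\ep\theta)-\lan z,\eta\ran .
\]
Since $f>0$, strict concavity follows from that of $\Phi$. The function
\[
I_0(T-z)=\sum_i\Phi\big((1-\lan z,u_i\ran)/\sqrt2\big)
\]
is also strictly concave, and its gradient vanishes at $z=0$. By Lemma \ref{approx}, $I(K'-z)$ is uniformly close to it on $D_{3/16}$ when $\delta_1$ is small. Hence $z(K')\in D_{1/16}$. It follows that $D_{1/4}\subset K'-z(K')\subset W_1\cap\bar B(0,2R)$. The last condition for admissibility holds because $z(K')+D_{1/8}\subset D_{3/16}$.
\end{proof}

\begin{lemma}\label{min}
For $\delta\le\delta_1$, the functional $J$ has a minimizer $K$ among admissible sets, and $\dH(K,T)\to0$ as $\delta\to0$.
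\end{lemma}

\begin{proof}
The set $T-z(T)$ is admissible and $J$ is lower semicontinuous, so a minimizer exists. By Lemma \ref{approx},
\[
J(K)\le J(T-z(T))\le J_0(T-z(T))+o(1)\le J_0(T)+o(1).
\]
Let $K_0$ be a limit of minimizers along any sequence of data with $\delta\to0$. Then $J_0(K_0)\le J_0(T)$, and $I_0(K_0-z)\le I_0(K_0)$ for $z\in D_{1/8}$. Differentiating at $z=0$ gives $\sum_ih_{K_0}(\theta_i)^{p-1}u_i=0$. So the numbers $h_{K_0}(\theta_i)$ have a common value $H/\sqrt2$, and $K_0\subset HT$. Thus $J_0(K_0)$ is at least the value of \eqref{onedim} at $H$. This forces $H=1$ and $V(K_0)=V(T)$, so $K_0=T$.
\end{proof}

In the rest of Part 1, $K$ is such a minimizer. We take $\delta$ small enough that $\dH(K,T)<\delta_1/2$ and $c^{-1}\le V(K)\le c$. If $K'$ satisfies \eqref{comp} and $z=z(K')$, then $J(K)\le J(K'-z)$ and $I(K-z)\le I(K)$. Therefore
\begin{equation}\label{key}
\frac b{V(K)}-\frac b{V(K')}\le I(K'-z)-I(K-z).
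\end{equation}

\section{The edge of a minimizer}

The constraint $D_{1/4}\subset K$ could prevent $K$ from satisfying an Euler--Lagrange equation. We now show that it holds with room to spare. Here the full strength of \eqref{hyp} is used.

\begin{proposition}\label{edge}
If $\delta$ is small enough, depending only on $n,p,k$, then $D_{3/8}\subset K$.
\end{proposition}

\begin{proof}
Let $\phi(a)=\max_{x\in D_a}d(x,K)$. This function is nondecreasing, and $\phi(1/2)\le\dH(K,T)$. Fix $3/8\le a''<a'\le1/2$ and put $a=(a'+a'')/2$. Let $K_a$ be the convex hull of $K\cup D_a$. Since $D_a\subset T$, we have $\dH(K_a,T)\le\dH(K,T)$. So $K_a$ satisfies \eqref{comp}. With $z=z(K_a)$, inequality \eqref{key} gives
\begin{equation}\label{gc}
V(K_a)-V(K)\le c\,\big(I(K_a-z)-I(K-z)\big).
\end{equation}

\emph{The cost.} We have $h_{K_a}(A_\ep\theta)=\max\{h_K(A_\ep\theta),a|\eta|\}$. So the two integrands on the right of \eqref{gc} differ only on
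\[
Z=\{\theta\in\Sn:h_K(A_\ep\theta)<a|\eta|\}.
\]
Every point of $D_{a'}$ is within $\phi(a')$ of $K$, and $|A_\ep\theta|\le1$. Hence $h_K(A_\ep\theta)\ge a'|\eta|-\phi(a')$, and
\[
Z\subset\Big\{|\eta|<\frac{\phi(a')}{a'-a}\Big\}.
\]
On $\Delta_i$ we have $h_K(A_\ep\theta)=1/\sqrt2+o(1)$ as $\delta\to0$, while $a|\eta|\le(1/\sqrt2+\delta)/2$. So for small $\delta$ the set $Z$ misses the caps, and $f<1$ on $Z$. On $Z$ we also have
\[
|\eta|/8\le h_{K-z}(A_\ep\theta)\le h_{K_a-z}(A_\ep\theta)\le|\eta|,
\]
and $\Phi(|\eta|)-\Phi(|\eta|/8)\le c|\eta|^p$. By \eqref{int},
\begin{equation}\label{cost}
I(K_a-z)-I(K-z)\le c\Big(\frac{\phi(a')}{a'-a}\Big)^{m+p}.
\end{equation}

\emph{The gain.} The compact set $Q=\{|y|\le1/2,\ |t|\le1/8,\ s=1/4\}$ lies in the interior of $T$. So $Q\subset K$ for small $\delta$. Taking convex combinations of points of $D_a$ and $Q$, we get
\[
\{|y|\le a,\ |t|\le s/2,\ 0\le s\le1/4\}\subset K_a .
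\]
Suppose that $\phi(a'')>0$. Choose $x_0=(y_0,0,0)\in D_{a''}$ with $d(x_0,K)=\phi(a'')$. There is a unit vector $\xi_0=(\eta_0,\tau_0,\sigma_0)$ with $h_K(\xi_0)=\lan x_0,\xi_0\ran-\phi(a'')$. Consider
\[
G=\big\{|y-y_0|\le a-a'',\ \lan y-y_0,\eta_0\ran\ge0,\ |t|\le s/2,\ 0\le s\le\phi(a'')/2\big\}.
\]
We may assume $\phi(1/2)\le1/2$, and then $G\subset K_a$. For $x\in G$,
\[
\lan x-x_0,\xi_0\ran\ge-|(t,s)|>-\phi(a''),
\]
so $x\notin K$. Therefore
\begin{equation}\label{gain}
V(K_a)-V(K)\ge V(G)\ge c^{-1}(a-a'')^m\phi(a'')^k .
\end{equation}
The lower bound in \eqref{gain} is trivial if $\phi(a'')=0$.

\emph{Iteration.} Combining \eqref{gc}--\eqref{gain} gives
\[
\phi(a'')^k\le c\,(a'-a'')^{-(2m+p)}\,\phi(a')^{m+p}.
\]
Put $\phi_l=\phi(3/8+2^{-l}/8)$ for $l\ge0$, and let $M=2^{(2m+p)/k}>1$ and $\gamma=(m+p)/k-1$. By \eqref{hyp}, $\gamma>0$, and we have shown that
\[
\phi_{l+1}\le c_0M^l\phi_l^{1+\gamma}
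\]
for some $c_0=c_0(n,p,k)$. By Lemma \ref{min}, we have $c_0\phi_0^\gamma\le M^{-1/\gamma}$ when $\delta$ is small. De Giorgi's induction then gives $\phi_l\le M^{-l/\gamma}\phi_0$ for all $l$. Hence $\phi(3/8)=0$.
\end{proof}

By contrast, the constraint $K\subset W_1$ leaves no room.

\begin{lemma}\label{touch}
Let $k\ge2$. If $\delta$ is small enough, depending only on $n,p,k$, then $K\not\subset W_\rho$ for every $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose $K\subset W_\rho$ with $\rho<1$, and let $K'=\{(y,(1+r)t,s):(y,t,s)\in K\}$. For small $r>0$ this set satisfies \eqref{comp}, by Proposition \ref{edge}. Moreover,
\[
V(K')=(1+r)^{k-1}V(K),\qquad h_{K'}(A_\ep\theta)\le h_K(A_\ep\theta)+2Rr|\tau| .
\]
Let $z=z(K')$. Using \eqref{key}, the concavity of $\Phi$, and $h_{K-z}(A_\ep\theta)\ge|\eta|/8$, we obtain
\[
c^{-1}r\le I(K'-z)-I(K-z)\le cr\int_{\Sn}|\eta|^{p-1}|\tau|\,f\,d\Hn .
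\]
On the caps $|\tau|<\delta$ and $|\eta|\ge1/2$, and off the caps $f<\delta$. By \eqref{int}, the last integral is at most $c\delta$. This is a contradiction for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We use Aleksandrov's variational lemma \cite[Lemma 7.5.3]{Sc}. The positivity assumed there can always be arranged by a translation.

\begin{lemma}\label{alek}
Let $E$ be a convex body. Let $g_r\in C(\Sn)$ depend continuously on $r$, with $g_0=h_E$ and $(g_r-g_0)/r\to g'$ uniformly as $r\to0$. Put $E^r=\{x:\lan x,\theta\ran\le g_r(\theta)\text{ for all }\theta\in\Sn\}$. Then
\[
V(E^r)=V(E)+r\int_{\Sn}g'\,dS_E+o(r).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $\delta=\delta(n,p,k)$ so small that all the preceding results hold, and let $\mathcal U=\mathcal U_\delta$. Given $f\in\mathcal U$ and $\ep\in(0,1]$, let $K$ be the minimizer. Put $E=A_\ep K$ and $h=h_E$, so that $h(\theta)=h_K(A_\ep\theta)\ge|\eta|/4$.

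Let $\psi\in C(\Sn)$, and define $E^r$ as in Lemma \ref{alek} with $g_r=he^{r\psi}$. Put $K^r=A_\ep^{-1}E^r$. Since $h\ge0$,
\[
e^{-|r|\,\|\psi\|_\infty}K\subset K^r\subset e^{|r|\,\|\psi\|_\infty}K .
\]
Thus $K^r\to K$ as $r\to0$. By Proposition \ref{edge}, $K^r$ satisfies \eqref{comp} for small $|r|$. Let $z_r=z(K^r)$. The functions $z\mapsto I(K^r-z)$ converge uniformly on $D_{3/16}$ to $I(K-z)$. This limit is strictly concave, and its maximum is at $0$ because $K$ is admissible. Hence $z_r\to0$.

Now $h_{E^r}\le he^{r\psi}$, and $\Phi$ is increasing and concave. So
\begin{align*}
I(K^r-z_r)-I(K-z_r)&\le\int_{\Sn}\big(h-\lan z_r,\eta\ran\big)^{p-1}h\,(e^{r\psi}-1)\,f\,d\Hn\\
&=r\int_{\Sn}h^p\psi f\,d\Hn+o(r).
\end{align*}
The last step uses dominated convergence, which applies because $|\lan z_r,\eta\ran|\le h/4$ and $h^p$ is integrable by \eqref{int}. On the other hand $V(E^r)=\ep^{k-1}V(K^r)$, so Lemma \ref{alek} gives
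\[
\frac b{V(K)}-\frac b{V(K^r)}=\frac r\Lambda\int_{\Sn}h\psi\,dS_E+o(r),\qquad\text{where }\ \Lambda=\frac{\ep^{k-1}V(K)^2}{b}.
\]
Inequality \eqref{key} holds for both signs of $r$, and $\psi$ is arbitrary. We conclude that
\[
h\,dS_E=\Lambda\,h^pf\,d\Hn .
\]
Multiply by $h^{-p}$ on the set $\{h>0\}$. Its complement lies in $\{\eta=0\}$, so it is null for $\Hn$. It is also null for $h^{1-p}S_E$, since $p<1$. Thus $E$ is a solution with density $\Lambda f$, and
\[
E_\ep=\Lambda^{-1/(n-p)}E
\]
is a solution with density $f$.

We have $D_{3/8}\subset E\subset W_\ep\cap\bar B(0,2R)$. The first inclusion shows that $N(E)$ lies in the $k$-dimensional space $\{\eta=0\}$. The second shows that $N(E)$ contains the $k$-dimensional cone $\{\eta=0,\ \sigma\le-\ep|\tau|\}$. This proves (a). The same inclusions and $c^{-1}\le V(K)\le c$ give (b). Finally, $E_\ep\subset W_{\ep'}$ would imply $K\subset W_{\ep'/\ep}$, so (c) follows from Lemma \ref{touch}.
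\end{proof}

\part{Differentiability and a diameter bound}

\section{Introduction and statement of results}

We now show that the range of $k$ in Theorem \ref{A} is exact. We also show that, for $0\le p<1$, the diameter bound can fail only for bodies that are not differentiable at the origin.

\begin{mytheorem}\label{B}
Let $n\ge2$ and $p<1$. Let $E$ be a solution whose density $f$ is a Borel function satisfying \eqref{bd}.
\begin{itemize}
\item[(a)] If $0\in\partial E$, then $\dim N(E)<(n+p)/2$.
\item[(b)] The boundary $\partial E$ is $C^1$ if and only if $\dim N(E)\le1$.
\item[(c)] If $n\ge3$, $0\le p<1$ and $\dim N(E)\le1$, then $\diam(E)\le c(n,p,\lambda)$.
\end{itemize}
\end{mytheorem}

Part (b) follows from the results of \cite{BBC}, and we include the short proof. The weak inequality in (a) is a volume count of the kind used in \cite{C2,BBC}; the point is to exclude equality. This gives $C^1$ regularity at the endpoint $p=4-n$, and so for the logarithmic problem in $\R^4$. Part (c) covers all solutions with the origin in the interior. With (a), it also recovers the estimates of \cite{CFL,BS} for $n=3,4$.

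Theorem \ref{B} and the case $k=2$ of Theorem \ref{A} answer the two questions in the introduction.

\begin{mycorollary}
Let $n\ge3$.
\begin{itemize}
\item[(i)] For $p<1$, all solutions with densities between positive constants have $C^1$ boundary if and only if $n+p\le4$.
\item[(ii)] For $0\le p<1$, the diameters of solutions satisfying \eqref{bd} are bounded by a function of $n,p,\lambda$ if and only if $n+p\le4$.
\end{itemize}
When $n+p>4$, both properties fail for one fixed real analytic density.
\end{mycorollary}

\section{Basic estimates for solutions}

Let $E$ be as in Theorem \ref{B} and write $h=h_E$. In this part $c\ge1$ depends only on $n,p,\lambda$ unless we say otherwise. For $u\in\Sn$ and $\zeta\in u^\perp$ put
\[
v(\zeta)=h(u+\zeta),\qquad\pi(\zeta)=\frac{u+\zeta}{|u+\zeta|}.
\]
The function $v$ is nonnegative, convex and Lipschitz. Let $M_v(G)=\Hn(\partial v(G))$ be its Monge--Amp\`ere measure.

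\begin{lemma}\label{chart}
On $\{|\zeta|\le1\}$ we have $c^{-1}d\zeta\le v^{1-p}\,dM_v\le c\,d\zeta$.
\end{lemma}

\begin{proof}
The set $\partial v(\zeta)$ is the projection onto $u^\perp$ of the face of $E$ with normal $\pi(\zeta)$. Hence $M_v(G)=\int_{\pi(G)}\lan\theta,u\ran\,dS_E(\theta)$. Also $v=|u+\zeta|\,h(\pi(\zeta))$, and $\pi$ has Jacobian $|u+\zeta|^{-n}$. So \eqref{eq} becomes
\[
v^{1-p}\,dM_v=|u+\zeta|^{-(n+p)}f(\pi(\zeta))\,d\zeta .\qedhere
\]
\end{proof}

The next lemma is Caffarelli's localization theorem \cite{C1}.

\begin{lemma}\label{loc}
Let $w$ be convex in an open ball $B$, and suppose that $M_w$ has a density between two positive constants. Let $\ell$ be a supporting affine function of $w$. If the convex set $\{w=\ell\}$ contains more than one point, then it has no extreme point in $B$.
\end{lemma}

\begin{lemma}\label{area}
For all $r>0$ we have $\Hn(\{\theta\in\Sn:h(\theta)\le r\})\le c\,r^{(n-p)/2}$. If $n+p>2$, then
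\[
S_E(\{h>0\})\le c .
\]
\end{lemma}

\begin{proof}
The first claim is a standard estimate for sections. The sphere is covered by a fixed finite number of the caps $\pi(\{|\zeta|\le1\})$. So it suffices to bound the measure $|G|$ of the convex set $G=\{|\zeta|\le1,\ v\le2r\}$.

Assume $|G|>0$. By John's lemma, $G$ contains an ellipsoid $\zeta_0+2\mathcal E$, where $\mathcal E$ is centered at $0$ and $|\mathcal E|\ge c^{-1}|G|$. Since $0\le v\le2r$ on $G$, every $x\in\partial v(\zeta_0+\mathcal E)$ satisfies $|\lan x,\omega\ran|\le2r$ for all $\omega\in\mathcal E$. Hence $M_v(\zeta_0+\mathcal E)\le c\,r^{n-1}/|G|$. By Lemma \ref{chart}, $M_v(\zeta_0+\mathcal E)\ge c^{-1}r^{p-1}|G|$. Thus $|G|^2\le c\,r^{n-p}$, as claimed.

By \eqref{eq}, $S_E(\{h>0\})\le\lambda\int_{\{h>0\}}h^{p-1}\,d\Hn$. The first claim bounds this integral by a constant when $1-p<(n-p)/2$, that is, when $n+p>2$.
\end{proof}

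\section{Proof of Theorem \ref{B}}

\subsection{The dimension of the normal cone}
In this subsection constants may depend on $E$. Let $k=\dim N(E)\ge1$ and $m=n-k$. The left side of \eqref{eq} vanishes on $N(E)\cap\Sn$, so this set is $\Hn$-null and $m\ge1$. We must prove that $k<m+p$.

Choose a unit vector $u$ in the relative interior of $N(E)$. Write $\zeta=(y,t)\in\R^m\times\R^{k-1}=u^\perp$, where $\R^{k-1}$ is the intersection of $u^\perp$ with the span of $N(E)$. There is $r\in(0,1/2)$ such that $v(0,t)=0$ for $|t|\le2r$. Hence $v(y,t)\le c|y|$ for such $t$. Consider the disjoint layers
\[
Z_i=\{4^{-i-1}<|y|\le4^{-i},\ |t|\le r/2\},\qquad i\ge1 .
\]
By Lemma \ref{chart},
\begin{equation}\label{layer}
M_v(Z_i)\ge c^{-1}4^{-i(m+p-1)} .
\end{equation}
If $k=1$, then $\sum_iM_v(Z_i)<\infty$ forces $m+p>1$, as required.

Now let $k\ge2$. For $|y|\le1$ put
\[
g_i(y)=4^i\max_{|t|\le r}v(4^{-i}y,t).
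\]
If $|t|,|t'|\le r$, then $t''=(4t-t')/3$ satisfies $|t''|\le2r$, and
\[
(y/4,t)=\tfrac14(y,t')+\tfrac34(0,t'').
\]
By convexity, $v(y/4,t)\le v(y,t')/4$ for every $y\in\R^m$. Consequently
\begin{equation}\label{osc}
g_{i+1}(y)\le4^iv(4^{-i}y,t)\le g_i(y)\qquad(|y|\le1,\ |t|\le r).
\end{equation}
So the $g_i$ decrease. They are nonnegative and uniformly Lipschitz, and therefore converge uniformly. In particular,
\[
\omega_i=\max_{|y|\le1}\,\big(g_i(y)-g_{i+1}(y)\big)\to0 .
\]
By \eqref{osc}, for $|y|\le4^{-i}$ the oscillation of $v(y,\cdot)$ on $\{|t|\le r\}$ is at most $4^{-i}\omega_i$. Hence every subgradient of $v$ at a point of $Z_i$ has $t$-component of length at most $(2/r)4^{-i}\omega_i$. Its $y$-component is bounded by the Lipschitz constant of $v$. Thus
\[
M_v(Z_i)\le c\,(4^{-i}\omega_i)^{k-1}.
\]
Together with \eqref{layer}, this gives $4^{i(k-m-p)}\le c\,\omega_i^{k-1}\to0$. So $k<m+p$, and (a) is proved.

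\subsection{Differentiability}
If $\partial E$ is $C^1$, then clearly $\dim N(E)\le1$. Conversely, suppose that $\dim N(E)\le1$ and that some $x\in\partial E$ has a normal cone $N_x$ of dimension at least two. Since $E$ has interior points, neither $N_x$ nor $N(E)$ contains a line. So $N_x$ has at least two extreme rays, while $N(E)$ is at most one ray. Choose a unit vector $u\notin N(E)$ on an extreme ray of $N_x$.

Then $v(0)=h(u)>0$. By Lemma \ref{chart}, $M_v$ has a density between two positive constants in a small ball about $0$. The affine function $\ell(\zeta)=\lan x,u+\zeta\ran$ supports $v$, and
\[
\{v=\ell\}=\{\zeta:u+\zeta\in N_x\}.
\]
This set contains a segment starting at $0$, and $0$ is one of its extreme points. This contradicts Lemma \ref{loc}. Hence $E$ has exactly one supporting hyperplane at each boundary point, so $\partial E$ is $C^1$. This proves (b).

\subsection{The diameter bound}
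Assume the hypotheses of (c). The set $\{h=0\}\cap\Sn$ is empty or is a single point $u$. In the second case, \eqref{classical} gives
\[
S_E(\{u\})=-\int_{\{h>0\}}\lan\theta,u\ran\,dS_E\le S_E(\{h>0\}).
\]
In both cases Lemma \ref{area} shows that the total surface area $S=S_E(\Sn)$ is at most $c$.

Let $d=\diam(E)$. The body contains a point $x$ with $|x|\ge d/2$, so $h\ge d/4$ on a spherical cap of fixed size. By \eqref{classical} and \eqref{eq},
\[
nV(E)=\int_{\Sn}h^pf\,d\Hn\ge c^{-1}d^{\,p}.
\]
Let $\rho$ be the inradius of $E$. Integrating the surface areas of the inner parallel bodies gives $V(E)\le\rho S$. Also $E$ contains a right circular cone with base radius $\rho$ and height $d/2$, so $V(E)\ge c^{-1}\rho^{n-1}d$. Therefore
\[
d\le c\,V(E)\rho^{1-n}\le c\,S^{n-1}V(E)^{2-n}\le c\,d^{-p(n-2)} .
\]
Since $p\ge0$, it follows that $d\le c$. This proves (c) and completes the proof of Theorem \ref{B}. \qed

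\begin{thebibliography}{AGHLV}

\bibitem[AGHLV]{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis and A. Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. 275 (2022), no. 1348.

\bibitem[ALSV]{ALSV} M. Akman, J. Lewis, O. Saari and A. Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for $\mathcal A$-harmonic Green's function}, Adv. Calc. Var. 14 (2021), 247--302; arXiv:1810.03752.

\bibitem[BBC]{BBC} G. Bianchi, K. J. B\"or\"oczky and A. Colesanti, \emph{Smoothness in the $L_p$ Minkowski problem for $p<1$}, J. Geom. Anal. 30 (2020), 680--705.

\bibitem[BBCY]{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti and D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. 341 (2019), 493--535.

\bibitem[BLYZ]{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013), 831--852.

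\bibitem[BS]{BS} K. J. B\"or\"oczky and C. Saroglou, \emph{Uniqueness when the $L_p$ curvature is close to be a constant for $p\in[0,1)$}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem[C1]{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

\bibitem[C2]{C2} L. A. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations 18 (1993), 1213--1217.

\bibitem[CFL]{CFL} S. Chen, Y. Feng and W. Liu, \emph{Uniqueness of solutions to the logarithmic Minkowski problem in $\R^3$}, Adv. Math. 411 (2022).

\bibitem[CHLL]{CHLL} S. Chen, Y. Huang, Q.-R. Li and J. Liu, \emph{The $L_p$-Brunn--Minkowski inequality for $p<1$}, Adv. Math. 368 (2020).

\bibitem[CLZ]{CLZ} S. Chen, Q.-R. Li and G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019), 2623--2641.

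\bibitem[CKL]{CKL} K. Choi, M. Kim and T. Lee, \emph{Curvature bound for $L_p$ Minkowski problem}, Adv. Math. 458 (2024).

\bibitem[CW]{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem[DS]{DS} P. Daskalopoulos and O. Savin, \emph{$C^{1,\alpha}$ regularity of solutions to parabolic Monge--Amp\`ere equations}, Amer. J. Math. 134 (2012), 1051--1087.

\bibitem[HYZ]{HYZ} Y. Huang, D. Yang and G. Zhang, \emph{Minkowski problems for geometric measures}, arXiv:2502.05427.

\bibitem[L]{L} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem[M]{M} C. Mooney, \emph{Solutions to the Monge--Amp\`ere equation with polyhedral and Y-shaped singularities}, J. Geom. Anal. 31 (2021), 9509--9526.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

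\end{thebibliography}

\end{document}
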